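\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Sharp exponents for sub-elliptic diffusions on compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta$ be a bi-invariant Laplacian on a compact connected metrizable group, with heat kernel at most $\exp(Ct^{-\lambda})$ for some $0<\lambda<1$. Let $L$ be a sub-Laplacian whose intrinsic distance satisfies $d_L\le C(d_\Delta)^c$, $0<c<1$. We show that the Dirichlet form of $L$ dominates that of $\Delta^{c(1-\lambda)}$ and that, for $\lambda<c$, the heat kernel of $L$ is at most $\exp(Ct^{-\lambda/(c-\lambda)})$. This improves theorems of Hou and Saloff-Coste. Examples on products of special unitary groups show that both exponents and the condition $\lambda<c$ are optimal. In particular, the Fefferman--Phong exponent $c$ fails in infinite dimension. For an arbitrary sub-Laplacian $\Delta$ with the same heat kernel bound, we obtain every power below $c(1-\lambda)$ and a somewhat weaker heat kernel estimate.
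\end{abstract}

\section{Introduction}
A left-invariant sub-Laplacian $L$ on a compact connected group determines a Dirichlet form $\E_L$, an intrinsic distance $d_L$, and a Gaussian convolution semigroup $(\mu_t^L)_{t>0}$. On a Lie group the distance carries precise information about the form. By a theorem of Fefferman and Phong \cite{FP}, if $\Delta$ is elliptic and $d_L\le C(d_\Delta)^c$, then $\Delta^c\le C'(L+1)$ as quadratic forms. On infinite dimensional groups, bi-invariant Laplacians are well understood through the work of Bendikov and Saloff-Coste, see e.g. \cite{orange,central}, and one would like to reach other operators by comparison with them. Hou and Saloff-Coste did this for operators with comparable forms in \cite{HS1}, and under a H\"older comparison of distances in \cite{HS}. The purpose of this paper is to find the best exponents in the second problem.

To describe the results, say that $\Delta$ satisfies (CK$\lambda$) if it has a continuous heat kernel with $\log\mu_t^\Delta(e)\le Ct^{-\lambda}$ for $0<t<1$. Let $\Delta$ and $L$ be sub-Laplacians such that $\Delta$ satisfies (CK$\lambda$), $0<\lambda<1$, and
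\begin{equation}\label{dist}
d_L\le C_0(d_\Delta)^c\quad\mbox{for some }0<c\le1,\ C_0>0.
\end{equation}
Theorem 3.1 of \cite{HS} gives
\begin{equation}\label{form}
\|\Delta^{\epsilon/2}f\|_2^2\le C\left(\E_L(f,f)+\|f\|_2^2\right)
\end{equation}
for $0<\epsilon<c(1-\lambda)-2\lambda$. Theorem 4.1 of \cite{HS} gives (CK$\gamma$) for $L$ when
\[
\gamma>\frac{\lambda}{c-3\lambda-(2+c)\lambda^2}
\]
and the denominator is positive. We know of no later improvement of these bounds.

In Section \ref{compare} we prove (\ref{form}) for every $\lambda\in(0,1)$ and every
\[
0<\epsilon<c(1-\lambda),
\]
and also for $\epsilon=c(1-\lambda)$ when $\Delta$ is bi-invariant (Theorem \ref{formthm}). In Section \ref{gaussian} we prove that, if $\Delta$ is bi-invariant and $\lambda<c$, then $L$ satisfies (CK$\gamma$) with
\[
\gamma=\frac{\lambda}{c-\lambda}
\]
(Theorem \ref{heatthm}). The Gaussian type upper bound follows for $\lambda<c/2$. The form comparison alone leads to a larger $\gamma$. To reach this value we compare $L$ with a different bi-invariant operator at each energy level.

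Section \ref{examples} shows that none of these exponents can be improved when $c<1$ (Theorem \ref{sharpthm}). For $\lambda>c$ it can even happen that no $\mu_t^L$ has a bounded density, although $d_L$ is continuous. At $\lambda=1$, (\ref{form}) can fail for every $\epsilon>0$. The case $c=1$ is exceptional, since (\ref{form}) then holds with $\epsilon=1$.

The optimal $\epsilon$ and $\gamma$ are thus determined for bi-invariant $\Delta$. For general $\Delta$ the critical value of $\epsilon$ is the same, but two points remain open. We do not know whether (\ref{form}) holds at the critical value, and we obtain only $\gamma=\lambda/(c-\lambda-c\lambda^2)$, without knowing whether the term $c\lambda^2$ is needed.

\section{Background}
We use the setting of \cite[Section 2]{HS}, see also \cite{local}. Throughout, $G$ is a compact connected metrizable group with identity $e$ and Haar probability measure $\nu$. It is the projective limit of a sequence of compact connected Lie quotients $G_\alpha$. A \emph{sub-Laplacian} is a sum $L=-\sum_iY_i^2$ of squares of left-invariant vector fields such that, on each $G_\alpha$, only finitely many $Y_i$ have nonzero image and these images generate the Lie algebra. It is a \emph{Laplacian} if the images always span the Lie algebra. The smooth functions on the groups $G_\alpha$ form a core for the Dirichlet form
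\[
\E_L(f,f)=\int_G\Gamma_L(f,f)\,d\nu,\qquad\Gamma_L(f,f)=\sum_i|Y_if|^2 .
\]
The heat semigroup is $e^{-tL}f(x)=\int f(xy)\,d\mu_t^L(y)$, where $\mu_t^L$ is a symmetric probability measure. It preserves each $L^2(G_\alpha)$ and each isotypic component in the Peter--Weyl decomposition of $L^2(G)$. A bi-invariant Laplacian is a scalar on each isotypic component.

The intrinsic distance $d_L(x,y)$ is the supremum of $f(x)-f(y)$ over core functions with $\Gamma_L(f,f)\le1$. We write $d_L(y)=d_L(e,y)$. This distance is the supremum of the Carnot--Carath\'eodory distances on the quotients $G_\alpha$ \cite[Section 4]{local}. A horizontal path in $G_\alpha$ lifts to $G$ with the same controls, so the distance on $G_\alpha$ is the quotient of $d_L$. In particular, (\ref{dist}) passes to every $G_\alpha$ with the same constants. Integration along horizontal paths gives
\begin{equation}\label{pp}
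\|f(\cdot y)-f\|_2^2\le d_L(y)^2\,\E_L(f,f),\qquad f\in\mathcal D(\E_L),
\end{equation}
see the proof of \cite[Lemma 3.2]{HS}.

\begin{definition}
Let $\lambda>0$. A sub-Laplacian $L$ satisfies (CK$\lambda$) if every $\mu_t^L$ has a continuous density, also written $\mu_t^L$, and $\sup_{0<t<1}t^\lambda\log\mu_t^L(e)<\infty$.
\end{definition}

If $L$ satisfies (CK$\lambda$) with $\lambda<1$, then $d_L$ is finite and continuous, and there are $C_1,C_2>0$ such that
\begin{equation}\label{gauss}
\mu_t^L(x)\le\exp\left\{\frac{C_1}{t^\lambda}-\frac{C_2d_L(x)^2}{t}\right\},\qquad0<t<1,\ x\in G.
\end{equation}
See \cite[Theorems 3.1 and 3.2]{orange}.

It is convenient to express (CK$\lambda$) through the spectrum. A convolution operator is Hilbert--Schmidt exactly when its kernel is in $L^2(G)$. Hence $\Tr e^{-tL}<\infty$ if and only if $\mu^L_{t/2}$ has an $L^2$ density. In that case $\mu_t^L$ is continuous and
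\begin{equation}\label{trace}
\|\mu_t^L\|_\infty=\mu_t^L(e)=\Tr e^{-tL}.
\end{equation}
The kernel of $L$ consists of the constants, so a finite trace tends to $1$ exponentially fast as $t\to\infty$. Thus (CK$\lambda$) is equivalent to the existence of $A$ such that
\begin{equation}\label{allt}
\log\Tr e^{-tL}\le At^{-\lambda}\quad\mbox{for all }t>0.
\end{equation}

Finally we record some standard estimates on simple groups, in a form which is uniform in the dimension (compare \cite{central}). Let $\Sigma$ be a compact connected Lie group with simple Lie algebra, equipped with the Killing norm $|X|^2=-\Tr(\ad X)^2$. Denote by $\Delta_\Sigma$, $d_\Sigma$ and $h_t^\Sigma$ the associated Laplacian, distance, and heat kernel with respect to $\nu$. The Ricci curvature equals $1/4$. Every matrix coefficient $\phi$ of the adjoint representation has mean zero and satisfies $\Delta_\Sigma\phi=\phi$.

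\begin{lemma}\label{simple}
Let $N=\dim\Sigma$ and $t>0$.\\
(1) $\int d_\Sigma^2\,h_t^\Sigma\,d\nu\le2Nt$.\\
(2) If $F$ has mean zero and $|\nabla F|^2\le v$, then $\int e^F d\nu\le e^{2v}$, and $\nu(F\ge r)\le e^{-r^2/(8v)}$ for $r>0$.\\
(3) For every $\sigma>0$ there is $C_\sigma$, depending only on $\sigma$, such that
\[
\tfrac18Ne^{-2t}\le\log h_t^\Sigma(e)\le C_\sigma Nt^{-\sigma}.
\]
\end{lemma}
\begin{proof}
Item (1) follows from the Laplacian comparison theorem, which gives $-\Delta_\Sigma(d_\Sigma^2)\le2N$ in the sense of distributions. Item (2) is Gaussian concentration under $\mathrm{Ric}\ge1/4$, see \cite[Sections 5.4 and 5.7]{BGL}.

On a closed $N$-manifold with $\mathrm{Ric}\ge\rho>0$, the heat kernel with respect to the normalized volume is at most $(1-e^{-2\rho t/3})^{-N/2}$ \cite[Section 2.3]{BG}. This gives the upper bound in (3). For the lower bound let $\chi(x)=\Tr\Ad(x)$. Then $|\nabla\chi|^2\le N$ by the Cauchy--Schwarz inequality, and $\int\chi h_t^\Sigma d\nu=Ne^{-t}$. By Jensen's inequality and (2),
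\[
\exp(sNe^{-t})\le\int e^{s\chi}h_t^\Sigma\,d\nu\le h_t^\Sigma(e)\exp(2s^2N).
\]
Take $s=e^{-t}/4$.
\end{proof}

\section{Comparison of distances and of Dirichlet forms}\label{compare}
For $0<\beta\le1$, consider the Besov--Lipschitz seminorm
\[
[f]_{\beta,L}=\sup_{y\ne e}\frac{\|f(\cdot y)-f\|_2}{d_L(y)^\beta}.
\]
The norm $\Lambda^{2,\infty}_{\beta,L}(f)$ of \cite{HS} is $\|f\|_2+[f]_{\beta,L}$.

\begin{theorem}\label{formthm}
Let $\Delta$ and $L$ be sub-Laplacians on a compact connected metrizable group. Suppose that $\Delta$ satisfies (CK$\lambda$), $0<\lambda<1$, and that (\ref{dist}) holds.\\
(1) For $0<\beta\le1$ and $0<\epsilon<\beta c(1-\lambda)$,
\[
\|\Delta^{\epsilon/2}f\|_2\le C[f]_{\beta,L},\qquad f\in L^2(G).
\]
(2) For $0<\epsilon<c(1-\lambda)$,
\begin{equation}\label{form2}
\|\Delta^{\epsilon/2}f\|_2^2\le C\,\E_L(f,f),\qquad f\in\mathcal D(\E_L).
\end{equation}
(3) If $\Delta$ is a bi-invariant Laplacian, (\ref{form2}) also holds for $\epsilon=c(1-\lambda)$.\\
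(4) If $c=1$, (\ref{form2}) holds for $\epsilon=1$.
\end{theorem}

The proof in \cite{HS} estimates the time derivative of the heat kernel, and this is where the term $2\lambda$ is lost. We work with $I-e^{-t\Delta}$, which involves only the measure $\mu_t^\Delta$. The displacement scale $t^{(1-\lambda)/2}$ behind the next lemma appears in \cite{paths} and in \cite{HS}.

\begin{lemma}\label{key}
Under the hypotheses of Theorem \ref{formthm}, for $0<\beta\le1$ and $t>0$,
\[
\langle f-e^{-t\Delta}f,f\rangle\le C\min\{t,1\}^{\beta c(1-\lambda)}[f]_{\beta,L}^2 .
\]
In particular,
\begin{equation}\label{weak}
\langle f-e^{-t\Delta}f,f\rangle\le C_3\,t^{c(1-\lambda)}\E_L(f,f).
\end{equation}
\end{lemma}
\begin{proof}
For $t<1$, Jensen's inequality and (\ref{gauss}) give
\[
\frac{C_2}{t}\int d_\Delta^2\,d\mu_t^\Delta\le\log\int e^{C_2d_\Delta^2/t}\mu_t^\Delta\,d\nu\le C_1t^{-\lambda}.
\]
As $d_\Delta$ is bounded, $\int d_\Delta^2\,d\mu_t^\Delta\le C\min\{t,1\}^{1-\lambda}$ for all $t>0$. By (\ref{dist}) and the concavity of $s\mapsto s^{\beta c}$,
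\[
\langle f-e^{-t\Delta}f,f\rangle=\frac12\int\|f(\cdot y)-f\|_2^2\,d\mu_t^\Delta(y)
\le C[f]_{\beta,L}^2\left(\int d_\Delta^2\,d\mu_t^\Delta\right)^{\beta c}.
\]
This proves the first assertion. The second follows because $[f]_{1,L}^2\le\E_L(f,f)$ by (\ref{pp}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{formthm}]
For $0<\epsilon<1$, the spectral theorem gives
\[
\|\Delta^{\epsilon/2}f\|_2^2=\frac{\epsilon}{\Gamma(1-\epsilon)}\int_0^\infty\langle f-e^{-t\Delta}f,f\rangle\frac{dt}{t^{1+\epsilon}}.
\]
Lemma \ref{key} now yields (1), and (2) follows from the case $\beta=1$.

For (3), let $f$ lie in an isotypic component on which $\Delta$ is the scalar $\kappa>0$. Taking $t=1/\kappa$ in (\ref{weak}) gives
\[
(1-e^{-1})\,\kappa^{c(1-\lambda)}\|f\|_2^2\le C_3\,\E_L(f,f).
\]
The isotypic components are orthogonal for both forms in (\ref{form2}), so we may sum over them.

For (4), work on $G_\alpha$ and write $\Delta=-\sum X_i^2$. If $X=\sum x_iX_i$ with $\sum x_i^2=1$, then $d_L(e^{sX})\le C_0s$ for $s>0$. For smooth $f$, $|f(xe^{sX})-f(x)|$ is therefore at most $C_0s$ times the maximum of $\Gamma_L(f,f)^{1/2}$ on the closed $d_L$-ball of radius $C_0s$ about $x$. Letting $s\to0$ and maximizing over $X$ gives $\Gamma_\Delta(f,f)\le C_0^2\,\Gamma_L(f,f)$.
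\end{proof}

\section{Heat kernel upper bounds for sub-Laplacians}\label{gaussian}
In view of (\ref{trace}), heat kernel bounds follow from bounds on the number of small eigenvalues. Let $\mathcal N_L(E)$ be the dimension of the spectral subspace of $L$ for the interval $[0,E]$.

\begin{theorem}\label{heatthm}
Let $\Delta$ and $L$ be sub-Laplacians on a compact connected metrizable group. Suppose that $\Delta$ satisfies (CK$\lambda$), $0<\lambda<1$, and that (\ref{dist}) holds. Set
\[
c_*=\begin{cases}c&\mbox{if $\Delta$ is a bi-invariant Laplacian,}\\ c(1-\lambda^2)&\mbox{otherwise.}\end{cases}
\]
Then
\begin{equation}\label{count}
\log\mathcal N_L(E)\le CE^{\lambda/c_*},\qquad E\ge1.
\end{equation}
If $\lambda<c_*$, then $L$ satisfies (CK$\gamma$) with $\gamma=\lambda/(c_*-\lambda)$.
\end{theorem}

\begin{remark}
When $c=1$, Theorem \ref{formthm}(4) and the min-max principle show that $L$ satisfies (CK$\lambda$) itself.
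\end{remark}

\begin{proof}[Proof of Theorem \ref{heatthm}]
The last assertion follows from (\ref{count}), since for $0<t<1$,
\[
\Tr e^{-tL}=t\int_0^\infty e^{-tE}\mathcal N_L(E)\,dE\le2\sup_{E\ge0}e^{-tE/2}\mathcal N_L(E)\le\exp\left(Ct^{-\lambda/(c_*-\lambda)}\right).
\]
Let $A$ be the constant in (\ref{allt}) for $\Delta$.

To prove (\ref{count}) for general $\Delta$, define $\tau$ by $C_3\tau^{c(1-\lambda)}E=1/2$. By (\ref{weak}) and the min-max principle, $e^{-\tau\Delta}$ has at least $\mathcal N_L(E)$ eigenvalues in $[1/2,1]$. Hence
\[
2^{-t/\tau}\mathcal N_L(E)\le\Tr e^{-t\Delta}\le\exp(At^{-\lambda}),\qquad t>0.
\]
The choice $t=\tau^{1/(1+\lambda)}$ gives $\log\mathcal N_L(E)\le C\tau^{-\lambda/(1+\lambda)}=C'E^{\lambda/(c(1-\lambda^2))}$.

Now let $\Delta$ be bi-invariant. The number $\mathcal N_L(E)$ is the supremum of the corresponding numbers on the quotients $G_\alpha$, and (\ref{dist}), (\ref{allt}) hold on each quotient. So we may assume that $G$ is a Lie group, provided that our constants depend only on $A,C_0,c,\lambda$. Let $Z$ be the identity component of the center of $G$, and let $\Sigma_1,\dots,\Sigma_m$ be the simple factors of $G$, of dimensions $N_i$. The product map $Z\times\prod\Sigma_i\to G$ is a finite covering, and
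\[
\Delta=\Delta_Z+\sum_ia_i\Delta_{\Sigma_i},\qquad a_i>0,
\]
where $\Delta_Z$ is the Laplacian of a flat metric on $Z$. An irreducible representation of $G$ is the tensor product of a character $e^X\mapsto e^{\mathrm i\langle\xi,X\rangle}$ of $Z$ and irreducible representations $\varrho_i$ of the $\Sigma_i$. On its isotypic component, $\Delta_Z=|\xi|^2$ and $\Delta_{\Sigma_i}$ is a scalar $\kappa_i$.

\smallskip\noindent\emph{Step 1: dimensions.}
The product of the adjoint groups of the $\Sigma_i$ is a quotient of $G$. The trace of $e^{-\Delta/r}$ on this quotient is at most its trace on $G$. So the lower bound in Lemma \ref{simple}(3) gives
\[
\sum_{a_i\le r}N_i\le8e^2Ar^\lambda,\qquad r>0.
\]
Set $R=(C_0^2E)^{1/c}$ and $\theta=(1+\lambda)/2\in(\lambda,1)$. Summing over dyadic ranges of $a_i/R$, we get
\begin{equation}\label{dyadic}
\sum_{a_i\le R}N_i(R/a_i)^{\lambda/2}+\sum_{a_i>R}N_i(R/a_i)^\theta\le CR^\lambda .
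\end{equation}
We slow down the factors with $a_i>R$ by setting
\[
w_i=\min\{1,(R/a_i)^\theta\},\qquad P=\Delta_Z+\sum_iw_ia_i\Delta_{\Sigma_i},\qquad T=\sum_iw_iN_i .
\]
By (\ref{dyadic}), $T\le CR^\lambda$.

\smallskip\noindent\emph{Step 2: comparison of $L$ with $P$.}
Consider an isotypic component containing an eigenfunction $f$ of $L$ with eigenvalue at most $E$ and $\|f\|_2=1$. By (\ref{pp}) and (\ref{dist}),
\begin{equation}\label{mod}
\|f(\cdot y)-f\|_2^2\le\left(R\,d_\Delta(y)^2\right)^c,\qquad y\in G.
\end{equation}
If $\xi\ne0$, take $y=\exp(\pi\xi/|\xi|^2)$. Then $f(\cdot y)=-f$ and $d_\Delta(y)\le\pi/|\xi|$, so $|\xi|^2\le\pi^2R$.

Next let $\kappa=\sum_iw_ia_i\kappa_i$. We claim that $\kappa\le2RT$. This is trivial if $m=0$. Otherwise put $s=1/(2RT)$ and take $y=y_1\cdots y_m$, where the $y_i\in\Sigma_i$ are independent with densities $h^{\Sigma_i}_{sw_ia_i}$. By Lemma \ref{simple}(1),
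\[
\mathbb E\,d_\Delta(y)^2\le\sum_ia_i^{-1}\,\mathbb E\,d_{\Sigma_i}(y_i)^2\le2sT=1/R.
\]
Taking expectations in (\ref{mod}) gives $2(1-e^{-s\kappa})\le1$. Thus $s\kappa\le\log2$, which proves the claim. It follows that $P\le(\pi^2+2T)R$ on the whole isotypic component. Therefore
\begin{equation}\label{NP}
\mathcal N_L(E)\le e^{\pi^2+2T}\,\Tr e^{-P/R}.
\end{equation}

\smallskip\noindent\emph{Step 3: the trace of $e^{-P/R}$.}
Let $\Lambda$ be the lattice of those $\xi$ which define a representation of $G$ when all the $\varrho_i$ are trivial. For any fixed $(\varrho_i)$, the set of $\xi$ which define a representation of $G$ is empty or a coset of $\Lambda$. By Poisson summation, the sum of $e^{-|\xi|^2/R}$ over a coset is at most the sum over $\Lambda$, and the latter is at most $\Tr e^{-\Delta/R}$. Hence
\[
\log\Tr e^{-P/R}\le AR^\lambda+\sum_i\log h^{\Sigma_i}_{w_ia_i/R}(e).
\]
If $a_i\le R$, the time in the $i$th term is $a_i/R$, and we apply Lemma \ref{simple}(3) with $\sigma=\lambda/2$. If $a_i>R$, the time is $(a_i/R)^{1-\theta}$, and we take $\sigma=\theta/(1-\theta)$. The sum is then bounded by a constant times the left side of (\ref{dyadic}). By (\ref{NP}), $\log\mathcal N_L(E)\le\pi^2+CR^\lambda$, which proves (\ref{count}).
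\end{proof}

\begin{corollary}
In the setting of Theorem \ref{heatthm}, suppose that $\lambda<c_*/2$. Then $\gamma=\lambda/(c_*-\lambda)<1$ and, for some $C,C'>0$,
\[
\mu_t^L(x)\le\exp\left\{\frac{C}{t^\gamma}-\frac{C'd_L(x)^2}{t}\right\},\qquad0<t<1,\ x\in G.
\]
\end{corollary}
\begin{proof}
Apply (\ref{gauss}) to $L$, with $\gamma$ in place of $\lambda$.
\end{proof}

\begin{remark}
The Brelot property and the parabolic Harnack principle in \cite[Corollary 4.3]{HS} are deduced from (CK$\gamma$) with $\gamma<1$ alone, so they too hold for $\lambda<c_*/2$. For a concrete case, take the operators on $\prod SU(2)$ of \cite[Proposition 5.2]{HS} with coefficients $a_i=b_i=c_i=i^{1/\lambda}$, $\lambda<1/3$. They satisfy (\ref{dist}) with $c=1/3$. We obtain (CK$\gamma$) with $\gamma=3\lambda/(1-3\lambda)$ for all $\lambda<1/3$, and the Gaussian bound for $\lambda<1/6$. The corresponding thresholds in \cite{HS} are about $0.10$ and $0.08$.
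\end{remark}

\section{Examples}\label{examples}
We now show that the exponents above are optimal. The value $\lambda=1$ is allowed in this section.

\begin{theorem}\label{sharpthm}
Let $0<c<1$ and $0<\lambda\le1$. There are a group $G=\prod_{j=1}^\infty SU(n_j)$, a bi-invariant Laplacian $\Delta$ satisfying (CK$\lambda$) with $d_\Delta$ continuous, and a left-invariant Laplacian $L$ with $d_L\le(d_\Delta)^c$, such that the following hold.\\
(1) Inequality (\ref{form}) fails for every $\epsilon>c(1-\lambda)$. For $0<\beta\le1$, the inequality $\|\Delta^{\epsilon/2}f\|_2\le C(\|f\|_2+[f]_{\beta,L})$ fails for every $\epsilon>\beta c(1-\lambda)$.\\
(2) $L$ satisfies (CK$\gamma$) if and only if $\lambda<c$ and $\gamma\ge\lambda/(c-\lambda)$.\\
(3) If $\lambda>c$, there is no $t>0$ for which $\mu_t^L$ has a density in $L^2(G)$.
\end{theorem}

The factors of $G$ are supplied by the following proposition.

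\begin{proposition}\label{block}
Let $0<c<1$ and $\eta>0$. There are arbitrarily large $n$ such that $\Sigma=SU(n)$, of dimension $N=n^2-1$, carries left-invariant Laplacians $L',L''$ with $d_{L'},d_{L''}\le(d_\Sigma)^c$, and nonzero Lipschitz functions $\phi,f$, satisfying
\begin{align}
\Delta_\Sigma\phi&=\phi,&\E_{L'}(\phi,\phi)&\le N^{-c+\eta}\|\phi\|_2^2,\label{blockA}\\
\nu(f\ne0)&\le\exp(-N^{1-\eta}),&\E_{L''}(f,f)&\le N^\eta\|f\|_2^2.\label{blockB}
\end{align}
\end{proposition}

Two mechanisms are involved. The first is a very fast diffusion along a subgroup $K$. A single vector field $U$ then contributes the whole convex hull of $\pm\Ad(K)U$ to the distance, but only the average over this orbit to the energy of a $K$-invariant function. Averaging of this type is studied in \cite{Li}. The second is modeled on lamplighter groups, where uniform mixing is slow because the walker may stay away from many of the lamps \cite{PR}. Here a one-parameter subgroup plays the part of the walker.

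\paragraph{Notation.}
Fix an integer $q\ge3$ with $2/(q-1)<\eta$. Let $p$ be a large even integer and $n=pq$. Constants $C_q$ depend only on $q$ and may change from line to line. Write $\mathbb C^n=\mathbb C^p\otimes\mathbb C^q$, let $v_1,\dots,v_q$ be the standard basis of $\mathbb C^q$, and set
\[
K=SU(p)\otimes I .
\]
The Killing norm on $\mathfrak{su}(n)$ is $|X|^2=2n\Tr X^*X$, and we write $d=d_\Sigma$. For a subalgebra $\mathfrak a$, let $\Delta_{\mathfrak a}=-\sum X_k^2$, where $(X_k)$ is a basis of $\mathfrak a$ orthonormal for this norm. Every element of a special unitary group has a traceless skew-Hermitian logarithm $X$ with $\|X\|_{\op}\le2\pi$. In $\mathfrak{su}(n)$ this bound implies
\begin{equation}\label{diam}
|X|\le\sqrt8\,\pi n\le10\sqrt N .
\end{equation}
In particular $d\le10\sqrt N$.

\paragraph{The effect of a fast subgroup on the distance.}

\begin{lemma}\label{fast}
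There is a Laplacian $B=-\sum_kX_k^2$ on $\Sigma$ with
\begin{equation}\label{Btrace}
\sum_k|X_k|^2\le C_q\log N
\end{equation}
and the following property. Let $P$ be $B$ plus any finite number of terms $-Y^2$, $Y\in\mathfrak{su}(n)$, and let $P_M=P+M\Delta_{\mathfrak k}$, where $\mathfrak k$ is the Lie algebra of $K$. Then for all sufficiently large $M$,
\[
d_{P_M}\le\min\{d,d_P\}+d^c\quad\mbox{on }\Sigma.
\]
\end{lemma}
\begin{proof}
Define $z\in\mathbb R^p$ by $z_j=-z_{p+1-j}=j^{-1/2}$ for $j\le p/2$. Let $x\in\mathbb R^p$ have sum zero and Euclidean norm at most $1$. The sum of its $k$ largest entries is at most
\[
\sqrt{\min\{k,p-k\}}\le z_1+\dots+z_k .
\]
So $x$ is majorized by $z$, and is therefore a convex combination of permutations of $z$ \cite{Rado}. By diagonalization, the Hilbert--Schmidt unit ball of $\mathfrak{su}(p)$ lies in the convex hull of the conjugates of $\mathrm i\operatorname{diag}(z)$. This matrix has squared norm at most $2(1+\log p)$.

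As a $K$-module, $\mathfrak{su}(n)$ is the orthogonal sum of $2q^2-1$ submodules $\mathfrak m_l$. These are the $q^2$ spaces $\mathfrak{su}(p)\otimes\Omega$, with $\Omega$ running over an orthonormal basis of the Hermitian $q\times q$ matrices, and $q^2-1$ lines spanning $I\otimes\mathfrak{su}(q)$. Hence there are $U_l\in\mathfrak m_l$ with $|U_l|^2\le2(1+\log p)$ such that the convex hull of $\pm\Ad(K)U_l$ contains the unit ball of $\mathfrak m_l$. The operator
\[
B=N^{-1}\Delta_\Sigma-2q^2\sum_lU_l^2
\]
is a Laplacian and satisfies (\ref{Btrace}).

The distances $d_{P_M}$ decrease with $M$, and $d_{P_M}\le d_P\le\sqrt N\,d$. The functions $y\mapsto d_{P_M}(y)$ are thus uniformly Lipschitz, and converge uniformly to a continuous function $\ell\le d_P$. This function is subadditive and vanishes on $K$, so it is invariant under conjugation by $K$. Consider
\[
\mathcal C=\{X\in\mathfrak{su}(n):\ \ell(e^{sX})\le|s|\mbox{ for all }s\in\mathbb R\}.
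\]
This set is symmetric and $\Ad(K)$-invariant. It is convex, by the formula $e^{X+Y}=\lim_k(e^{X/k}e^{Y/k})^k$ and the continuity and subadditivity of $\ell$. It contains each $\sqrt2\,qU_l$, hence the ball of radius $\sqrt2\,q$ in each $\mathfrak m_l$. The norms of the components of a unit vector in the $\mathfrak m_l$ add up to at most $\sqrt2\,q$. So $\mathcal C$ contains the unit ball of $\mathfrak{su}(n)$. Since the $d$-geodesics from $e$ are one-parameter subgroups, $\ell\le d$.

Let $r=N^{-1/(2-2c)}$, and take $M$ so large that $d_{P_M}\le\ell+r^c$. If $d(y)\ge r$, then $d_{P_M}(y)\le\ell(y)+d(y)^c$. If $d(y)\le r$, then $d_{P_M}(y)\le\sqrt N\,d(y)\le d(y)^c$.
\end{proof}

\paragraph{An eigenfunction with small energy.}
Let $\Pi$ be the orthogonal projection onto $\mathbb C^p\otimes v_1$. Its stabilizer $K'=S(U(p)\times U(n-p))$ contains $K$. The orthogonal complement $\mathfrak p$ of the Lie algebra of $K'$ consists of the matrices which are off-diagonal with respect to $\Pi$. It is an irreducible real $K'$-module of dimension $2p(n-p)\ge N/q$. Write $X_{\mathfrak p}$ for the component of $X$ in $\mathfrak p$.

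Suppose that $u\in C^1(\Sigma)$ is right $K'$-invariant. The quadratic form $X\mapsto\|Xu\|_2^2$ depends only on $X_{\mathfrak p}$, is $\Ad(K')$-invariant, and has trace $\|\nabla u\|_2^2$. By irreducibility,
\begin{equation}\label{iso}
\|Xu\|_2^2=\frac{|X_{\mathfrak p}|^2}{\dim\mathfrak p}\|\nabla u\|_2^2\le\frac qN|X_{\mathfrak p}|^2\|\nabla u\|_2^2 .
\end{equation}

Let $\Xi$ be the unit vector in the direction of $\mathrm i(\Pi-q^{-1}I)$. The latter matrix has squared Killing norm $2np(1-1/q)\ge N/q$, so $\|\Xi\|_{\op}^2\le q/N$. Put
\[
\phi(x)=\langle\Ad(x)\Xi,\Xi\rangle .
\]
Then $\phi$ is right $K'$-invariant, $\phi(e)=1$, and $\Delta_\Sigma\phi=\phi$. From $|X\phi|\le|[X,\Xi]|$ we get
\begin{equation}\label{lip}
|\nabla\phi|^2\le4q/N,\qquad|X\phi|\le2\|X\|_{\op}.
\end{equation}

\begin{proof}[Proof of (\ref{blockA})]
Apply Lemma \ref{fast} with $P=B$. By (\ref{diam}), $d_{P_M}\le d+d^c\le11N^{(1-c)/2}d^c$. So $L'=121N^{1-c}P_M$ satisfies $d_{L'}\le d^c$. The fields in $\mathfrak k$ annihilate $\phi$, and $\|\nabla\phi\|_2=\|\phi\|_2$. Thus (\ref{iso}) and (\ref{Btrace}) give
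\[
\E_{L'}(\phi,\phi)=121N^{1-c}\,\E_B(\phi,\phi)\le C_qN^{-c}(\log N)\|\phi\|_2^2 .
\]
This proves (\ref{blockA}) for large $p$.
\end{proof}

\paragraph{An operator of lamplighter type.}
Let $F_j=\operatorname{span}(v_j,\dots,v_q)$ and
\[
W_0=\sum_{j=1}^{q-1}(v_{j+1}v_j^*-v_jv_{j+1}^*),\qquad W=I\otimes W_0,\qquad S=SU(\mathbb C^p\otimes F_{q-1}).
\]
Here and below, the special unitary group of a subspace acts trivially on its orthogonal complement. Note that $\|W\|_{\op}\le2$. Let $\mathfrak s$ be the Lie algebra of $S$, and set
\[
Q=B-W^2+N\Delta_{\mathfrak s}.
\]

\begin{lemma}\label{bounded}
$d_Q\le C_q$ on $\Sigma$.
\end{lemma}
\begin{proof}
We have $d_Q(e^{sW})\le|s|$, and $d_Q\le10$ on $S$ by (\ref{diam}).

We first check that $W_0$ and $\mathfrak{su}(F_{q-1})$ generate $\mathfrak{su}(q)$. Suppose that the algebra they generate contains $\mathfrak{su}(F_j)$, where $2\le j\le q-1$. For $X\in\mathfrak{su}(F_j)$ and $w=Xv_j$,
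\[
[W_0,X]\equiv v_{j-1}w^*-wv_{j-1}^*\pmod{\mathfrak{su}(F_j)}.
\]
As $SU(F_j)$ is transitive on spheres, the algebra contains these matrices for all $w\in F_j$. Together with $\mathfrak{su}(F_j)$ they generate $\mathfrak{su}(F_{j-1})$, and we conclude by induction.

By Chow's theorem, the compact symmetric set $SU(F_{q-1})\cup\{e^{sW_0}:|s|\le1\}$ generates the group $SU(q)$. By Baire's theorem and compactness, some finite power of this set equals $SU(q)$. The exponent depends only on $q$. Since $I\otimes SU(F_{q-1})\subset S$, we get $d_Q\le C_q$ on $I\otimes SU(q)$. Conjugating $S$ by elements of this group, we get $d_Q\le C_q$ on each of the groups
\[
S_{ab}=SU(\mathbb C^p\otimes\operatorname{span}(v_a,v_b)),\qquad a<b.
\]

It remains to write any $x\in\Sigma$ as a product of at most $q^2$ elements of these groups. View $x$ as a $q\times q$ array of $p\times p$ blocks. A $2p\times p$ matrix has rank at most $p$, so left multiplication by a suitable element of $S_{ab}$ makes the block $(b,a)$ vanish. Proceeding column by column, we reach in $q(q-1)/2$ steps a block triangular unitary matrix, which must be block diagonal. Elements of $S_{a,a+1}$ of the form $\operatorname{diag}(y^{-1},y)$ then turn the first $q-1$ diagonal blocks into the identity, one after another. The remaining matrix has determinant one and lies in $S$.
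\end{proof}

\begin{proof}[Proof of (\ref{blockB})]
Apply Lemma \ref{fast} with $P=Q$. By Lemma \ref{bounded},
\[
d_{Q_M}\le\min\{d,C_q\}+d^c\le C_q'd^c .
\]
So $L''=(C_q')^2Q_M$ satisfies $d_{L''}\le d^c$.

Let $g=(\phi-1/2)_+$ and $u=g^N$. We have $\int g\,h^\Sigma_{1/4}\,d\nu\ge e^{-1/4}-1/2>1/4$. By Jensen's inequality and Lemma \ref{simple}(3),
\[
\int g^{2N}d\nu\ge\frac{4^{-2N}}{h^\Sigma_{1/4}(e)}\ge e^{-CN}
\]
with an absolute constant $C$. H\"older's inequality gives $\int g^{2N-2}d\nu\le(\int g^{2N}d\nu)^{1-1/N}\le e^C\|u\|_2^2$. By (\ref{lip}), $\|\nabla u\|_2^2\le4qe^CN\|u\|_2^2$, and (\ref{iso}) yields
\begin{equation}\label{Xu}
\|Xu\|_2^2\le C_q|X_{\mathfrak p}|^2\|u\|_2^2 .
\end{equation}

We now spread $u$ a short distance along $W$. Let $\delta=N^{-1/(q-1)}$. Choose a smooth real function $\psi$ supported in $[-\delta,\delta]$ with $\int\psi^2=1$ and $\int(\psi')^2\le C\delta^{-2}$. Define
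\[
f(x)=\left(\int_{\mathbb R}\psi(s)^2\,u(xe^{-sW})^2\,ds\right)^{1/2}.
\]
This is the norm of a $C^1$ map from $\Sigma$ to $L^2(\mathbb R)$, so it is Lipschitz, and $\|f\|_2=\|u\|_2>0$. If $f(x)\ne0$, then $\phi(xe^{-sW})>1/2$ for some $|s|\le\delta$. By (\ref{lip}), $\phi(x)\ge1/2-4\delta\ge1/4$ for large $p$. Lemma \ref{simple}(2) gives
\begin{equation}\label{supp}
\nu(f\ne0)\le\exp\left(-\frac{N}{512q}\right).
\end{equation}

The derivative of a norm is at most the norm of the derivative. Hence (\ref{Xu}) implies, for every $X\in\mathfrak{su}(n)$,
\begin{align}
\|Xf\|_2^2&\le\int\psi(s)^2\,\big\|(\Ad(e^{sW})X)u\big\|_2^2\,ds\notag\\
&\le C_q\sup_{|s|\le\delta}\big|(\Ad(e^{sW})X)_{\mathfrak p}\big|^2\,\|f\|_2^2 .\label{Xf}
\end{align}
We estimate the four parts of $Q_M=M\Delta_{\mathfrak k}+B-W^2+N\Delta_{\mathfrak s}$ in turn.
\begin{itemize}
\item If $X\in\mathfrak k$, then $X$ commutes with $W$ and $X_{\mathfrak p}=0$. So $Xf=0$, and $M\Delta_{\mathfrak k}$ contributes nothing.
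\item By (\ref{Xf}) and (\ref{Btrace}), $\E_B(f,f)\le C_q(\log N)\|f\|_2^2$.
\item Replacing $x$ by $xe^{rW}$ in the definition of $f$ amounts to replacing $\psi$ by $\psi(\cdot+r)$. Thus $\|Wf\|_2^2\le C\delta^{-2}\|f\|_2^2$.
\item Let $\Pi'$ be the orthogonal projection onto $\mathbb C^p\otimes F_{q-1}$. Since $W_0$ is tridiagonal, $W_0^kv_1\perp F_{q-1}$ for $0\le k\le q-3$. So $\|\Pi'e^{-sW}\Pi\|_{\op}\le C_q|s|^{q-2}$ for $|s|\le1$. If $X\in\mathfrak s$, then $X=X\Pi'$, and therefore
\[
\big|(\Ad(e^{sW})X)_{\mathfrak p}\big|^2\le2|X|^2\,\|\Pi'e^{-sW}\Pi\|_{\op}^2\le C_q|s|^{2q-4}|X|^2 .
\]
As $\dim\mathfrak s\le N$, (\ref{Xf}) shows that $N\Delta_{\mathfrak s}$ contributes at most $C_qN^2\delta^{2q-4}\|f\|_2^2$.
\end{itemize}
Our choice of $\delta$ gives $N^2\delta^{2q-4}=\delta^{-2}=N^{2/(q-1)}$. Hence $\E_{L''}(f,f)\le C_qN^{2/(q-1)}\|f\|_2^2$. Together with (\ref{supp}), this proves (\ref{blockB}) for large $p$ and completes the proof of Proposition \ref{block}.
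\end{proof}

\paragraph{The infinite product.}

\begin{proof}[Proof of Theorem \ref{sharpthm}]
For each $j\ge1$, apply Proposition \ref{block} with $\eta=1/j$ to obtain $\Sigma_j=SU(n_j)$ of dimension $N_j\ge2^{j^2}$, and functions $\phi_j,f_j$, which we normalize in $L^2$. Let $L_j$ be the operator $L'$ for odd $j$ and $L''$ for even $j$. On $G=\prod_j\Sigma_j$, set
\[
a_j=(2^jN_j)^{1/\lambda},\qquad\Delta=\sum_ja_j\Delta_{\Sigma_j},\qquad L=\sum_j2^ja_j^cL_j .
\]
Lemma \ref{simple}(3) with $\sigma=\lambda$ gives
\[
\log\Tr e^{-t\Delta}\le C_\lambda\sum_jN_j(a_jt)^{-\lambda}=C_\lambda t^{-\lambda},
\]
so $\Delta$ satisfies (CK$\lambda$). The series $d_\Delta(y)^2=\sum_ja_j^{-1}d_{\Sigma_j}(y_j)^2$ converges uniformly by (\ref{diam}), so $d_\Delta$ is continuous. Moreover,
\[
d_L(y)^2=\sum_j2^{-j}a_j^{-c}d_{L_j}(y_j)^2\le\sum_j2^{-j}\left(a_j^{-1}d_{\Sigma_j}(y_j)^2\right)^c\le d_\Delta(y)^{2c}.
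\]
We regard $\phi_j$ and $f_j$ as functions on $G$. As $j\to\infty$, we have $2^j=N_j^{o(1)}$ and $a_j=N_j^{1/\lambda+o(1)}$.

For odd $j$, (\ref{blockA}) gives
\[
\|\Delta^{\epsilon/2}\phi_j\|_2^2=a_j^\epsilon,\qquad\E_L(\phi_j,\phi_j)\le2^ja_j^cN_j^{-c+1/j}=a_j^{c(1-\lambda)+o(1)}.
\]
By (\ref{pp}) and the trivial bound $\|\phi_j(\cdot y)-\phi_j\|_2\le2$, we also have $[\phi_j]_{\beta,L}^2\le4\,\E_L(\phi_j,\phi_j)^\beta$. Letting $j\to\infty$ proves (1).

Now let $j$ be even and suppose that $\Tr e^{-tL}<\infty$. By Jensen's inequality for the spectral measure of $f_j$ and by (\ref{trace}),
\[
e^{-t\E_L(f_j,f_j)}\le\langle e^{-tL}f_j,f_j\rangle\le\mu_t^L(e)\,\|f_j\|_1^2\le\mu_t^L(e)\,\nu(f_j\ne0).
\]
So (\ref{blockB}) gives
\begin{equation}\label{lower}
\log\mu_t^L(e)\ge N_j^{1-1/j}-tN_j^{c/\lambda+o(1)},
\end{equation}
where the $o(1)$ does not depend on $t$. If $\lambda>c$, the right side tends to infinity with $j$ for each fixed $t$. Hence $\Tr e^{-tL}=\infty$ for all $t$, which is (3).

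Finally, suppose that $L$ satisfies (CK$\gamma$). Fix $s>\max\{0,c/\lambda-1\}$ and take $t=N_j^{-s}$ in (\ref{lower}). For large even $j$ we get $CN_j^{\gamma s}\ge\frac12N_j^{1-1/j}$, so $\gamma s\ge1$. As $s$ was arbitrary, $\lambda<c$ and $\gamma\ge\lambda/(c-\lambda)$. The converse implication in (2) is Theorem \ref{heatthm}.
\end{proof}

\end{document}
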